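\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hc}{H(\Omega;\operatorname{curl})}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Maxwell equations with partial data]{A short proof of uniqueness for the inverse Maxwell problem with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Brown, Marletta and Reyes: isotropic coefficients of the time-harmonic Maxwell equations which are known near the boundary are determined by Cauchy data on an arbitrary open part of the boundary. The proof uses one $6\times6$ Schr\"odinger system and one family of exponential solutions, and it applies at every frequency. If the boundary is disconnected we require, as the original proof does, that the unknown region does not cut a boundary component off from the measurements.
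\end{abstract}

\maketitle

\section{Introduction}

Consider an isotropic body $\Omega\subset\R^3$ with permeability $\mu$, permittivity $\varepsilon$ and conductivity $\sigma$. At a frequency $\omega>0$, the electric and magnetic fields in the body satisfy
\begin{equation}\label{eq:maxwell}
\nabla\times E=i\omega\mu H,\qquad \nabla\times H=-i\omega\gamma E,
\end{equation}
where $\gamma=\varepsilon+i\sigma/\omega$. We wish to determine $\mu$ and $\gamma$ from fields which are both generated and measured on a part of $\partial\Omega$. The frequency may be resonant, so the measurements are described by a Cauchy data set, as in \cite{Ca11,BMR}.

\begin{definition}\label{def:domain}
Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain with outward unit normal $N$, and $\Gamma$ is a non-empty open subset of $\partial\Omega$. A pair $\mu,\gamma\in W^{2,\infty}(\Omega;\C)$ is \emph{admissible} if $\re\mu$ and $\re\gamma$ have a positive lower bound.
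\end{definition}

\begin{definition}
Let $\Hc$ be the Hilbert space of $L^2$ vector fields on $\Omega$ with curl in $L^2$. The tangential trace $N\times U\in H^{-1/2}(\partial\Omega;\C^3)$ of $U\in\Hc$ is given by
\begin{equation}\label{eq:green}
\langle N\times U,\Phi\rangle=\int_\Omega\big((\nabla\times U)\cdot\Phi-U\cdot(\nabla\times\Phi)\big)\,dx,\qquad \Phi\in H^1(\Omega;\C^3).
\end{equation}
We write $X_0\subset X_\Gamma$ for the closed subspaces of $\Hc$ defined by $N\times U=0$ and by $\supp(N\times U)\subset\overline\Gamma$, respectively. The \emph{Cauchy data set} is
\[
C(\mu,\gamma;\Gamma)=\big\{(N\times E,\;N\times H|_\Gamma):\ (E,H)\in X_\Gamma\times\Hc\text{ solves \eqref{eq:maxwell}}\big\}.
\]
\end{definition}

We prove the following result.

\begin{theorem}\label{thm:main}
Let $\omega>0$, and let $\mu_1,\gamma_1$ and $\mu_2,\gamma_2$ be admissible pairs which agree outside a compact set $K\subset\Omega$ such that
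\begin{equation}\label{eq:K}
\text{the closure of each component of }\Omega\setminus K\text{ meets }\Gamma .
\end{equation}
If $C(\mu_1,\gamma_1;\Gamma)\subset C(\mu_2,\gamma_2;\Gamma)$, then $\mu_1=\mu_2$ and $\gamma_1=\gamma_2$ in $\Omega$.
\end{theorem}

Theorem 1.1 of Brown, Marletta and Reyes \cite{BMR} has the same conclusion. It assumes a $C^{1,1}$ boundary, real $\mu_j$, equal Cauchy data sets, and that
\[
S:=\supp(\mu_1-\mu_2)\cup\supp(\gamma_1-\gamma_2)\subset\Omega .
\]
When $\partial\Omega$ is connected, or more generally when $\Gamma$ meets each of its components, \eqref{eq:K} is no additional restriction. Indeed, take $K=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$ with $\delta>0$ so small that $S\subset K$, and let $O$ be a component of $\Omega\setminus K$. Joining a point of $O$ to a nearest boundary point shows that $\overline O\cap\partial\Omega\neq\emptyset$. This closed set is also open in $\partial\Omega$, because each boundary point has arbitrarily small neighbourhoods whose intersection with $\Omega$ is connected. So it contains a component of $\partial\Omega$, and hence a point of $\Gamma$.

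For other disconnected boundaries, the statement in \cite{BMR} lists no condition like \eqref{eq:K}, but its proof uses one. Section 6 of that paper begins by choosing $\Omega'\subset\subset\Omega$ such that the coefficients agree outside $\Omega'$ and $\Omega\setminus\overline{\Omega'}$ is connected, and then $K=\overline{\Omega'}$ satisfies \eqref{eq:K}. Thus Theorem \ref{thm:main} contains everything proved in \cite{BMR}. The wording of \cite{BMR} also allows $S$ to separate a component of $\partial\Omega$ from $\Gamma$, for instance by enclosing a cavity on whose wall nothing is measured. In that configuration no such $\Omega'$ exists. It is covered neither by their proof nor by ours, and we make no claim about it.

The problem is the electromagnetic analogue of Calder\'on's problem, for which Sylvester and Uhlmann \cite{SU} introduced complex geometrical optics (CGO) solutions. Ammari and Uhlmann \cite{AU} showed, by a density argument, that data on any open set suffice for a scalar potential known near the boundary. Recent preprints \cite{UW,OA} treat scalar problems with local data by other methods.

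For Maxwell equations, Colton and P\"aiv\"arinta \cite{CP} solved the inverse scattering problem with constant $\mu$. Ola, P\"aiv\"arinta and Somersalo \cite{OPS} proved uniqueness for both coefficients from full boundary data. Ola and Somersalo \cite{OS} then embedded \eqref{eq:maxwell} in an $8\times8$ Dirac system, which underlies the full data results \cite{Ca10,CZ,Pi} and the partial data results \cite{COS,Ca11,BMR}. The proof in \cite{BMR} takes from \cite{Ca10,Ca11} two families of CGO solutions, a boundary estimate, and a Carleman inequality for a coupled pair of equations. It adds two density theorems and a non-local boundary problem for the Dirac operator. At non-resonant frequencies one may instead combine Runge approximation \cite{HLL,Po} with a full data theorem, but that theorem again rests on the $8\times8$ system.

Our proof uses neither the Dirac system nor a full data theorem. The rescaled fields $u=(\gamma^{1/2}E,\mu^{1/2}H)$ satisfy a system $\Delta u=Vu$. Two solutions with the same Cauchy data differ by a \emph{compactly supported} function, so their difference can be tested against a plain harmonic exponential, in all six components at once. As a result we need CGO solutions for only one medium and one polarization. The off-diagonal block of $V$ then gives $\mu_1\gamma_1=\mu_2\gamma_2$ directly, and what remains is a scalar equation for $\gamma_1^{1/2}-\gamma_2^{1/2}$. The CGO solutions themselves are obtained from the Fredholm alternative.

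Several ingredients are borrowed. The reduction to a second order system for the rescaled fields goes back to \cite{CP,OPS}, and the Fourier series estimate of Section \ref{sec:cgo} is H\"ahner's \cite{H}. Adding a gradient-of-divergence term to obtain ellipticity, and reversing the sign of gradients to obtain coercivity, are standard devices; see \cite{Co,Bu}. The use of density follows \cite{AU,BMR}, and its proof is the Lax--Malgrange duality argument, as in \cite{HLL}, arranged here so as to allow resonances.

Section \ref{sec:eq} derives the Schr\"odinger system, and Section \ref{sec:cgo} constructs the special solutions. Section \ref{sec:orth} turns the hypothesis on the data into an integral estimate. Section \ref{sec:density} proves the density result which extends this estimate to all solutions. The theorem is proved in Section \ref{sec:proof}.

\medskip
\noindent\emph{Notation}. The dot product on $\C^3$ is bilinear, $\nabla^2$ is the Hessian matrix, and $\widehat f(\xi)=\int e^{-i\xi\cdot x}f\,dx$. Logarithms and square roots are principal values. The letter $C$ denotes constants independent of the large parameter $\tau$ and of the solutions considered. A subscript $j=1,2$ refers to the pair $\mu_j,\gamma_j$.

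\section{The equations}\label{sec:eq}

Replacing $\mu,\gamma$ by $\omega\mu,\omega\gamma$, we assume from now on that $\omega=1$. We extend each admissible pair to $\R^3$ so that it belongs to $W^{2,\infty}(\R^3)$, has real parts bounded below by a positive constant, and equals $(1,1)$ outside a ball $\{|x|<\rho\}\supset\overline\Omega$. To do so, take Stein's extension \cite[Chapter VI]{S} and interpolate between it and $1$ with a cut-off function supported close to $\overline\Omega$. Put
\[
a=\gamma^{1/2},\quad b=\mu^{1/2},\quad \kappa=ab,\quad \alpha=\log\gamma,\quad \beta=\log\mu,\quad q=\frac{\Delta a}{a},
\]
and define the bounded $6\times6$ matrix
\begin{equation}\label{eq:V}
V=\begin{pmatrix}
(q-\kappa^2)I_3-\nabla^2\alpha & -2i\,\nabla\kappa\times\\[2pt]
2i\,\nabla\kappa\times & (b^{-1}\Delta b-\kappa^2)I_3-\nabla^2\beta
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:system}
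Suppose that $E,H\in L^2_\loc$ solve \eqref{eq:maxwell} in an open subset of $\R^3$. Then $u=(aE,bH)$ belongs to $H^2_\loc$ and satisfies $\Delta u=Vu$ there.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:system}]
Taking divergences in \eqref{eq:maxwell} gives $\nabla\cdot E=-\nabla\alpha\cdot E$ and $\nabla\cdot H=-\nabla\beta\cdot H$. Both fields thus have curl and divergence in $L^2_\loc$, so they lie in $H^1_\loc$. Now
\begin{align*}
\nabla\times(\nabla\times E)&=i\mu\,\nabla\beta\times H+\kappa^2E,\\
-\nabla(\nabla\cdot E)=\nabla(\nabla\alpha\cdot E)&=(\nabla^2\alpha)E+(\nabla\alpha\cdot\nabla)E+i\mu\,\nabla\alpha\times H,
\end{align*}
where we used $\nabla\alpha\times(\nabla\times E)=i\mu\nabla\alpha\times H$. The left sides add up to $-\Delta E$, so
\[
\Delta E+(\nabla\alpha\cdot\nabla)E=-\kappa^2E-(\nabla^2\alpha)E-i\mu\,\nabla(\alpha+\beta)\times H .
\]
Multiply by $a$. The left side becomes $\Delta(aE)-q\,aE$, and $a\mu\nabla(\alpha+\beta)=2b\nabla\kappa$. This is the first block row of $\Delta u=Vu$. The second follows from the symmetry $(E,H,\gamma,\mu)\mapsto(H,-E,\mu,\gamma)$ of \eqref{eq:maxwell}. Finally, $\Delta u\in L^2_\loc$ implies $u\in H^2_\loc$.
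\end{proof}

\section{The special solutions}\label{sec:cgo}

Fix $R>\rho$ and $Q=(-R,R)^3$, and let $\tau\geq1$. Call a scalar or vector function $f$, defined near $\overline Q$, \emph{quasi-periodic} if $e^{-\tau x_1}f$ agrees near $\overline Q$ with a function on $\R^3$ which is $2R$-antiperiodic in $x_1$ and $2R$-periodic in $x_2$ and $x_3$. Such a function is determined near $\overline Q$ by its values in $Q$. Functions with compact support in $Q$ are quasi-periodic. Quasi-periodicity is preserved by differentiation, and by multiplication by functions which are constant near $\partial Q$.

Let $H^s_\tau$, $s=0,1,2$, be the space of quasi-periodic functions of class $H^s$ near $\overline Q$, with the norm of $H^s(Q)$. We also write $\norm{f}_\tau=\norm{e^{-\tau x_1}f}_{L^2(Q)}$.

\begin{lemma}\label{lem:carleman}
The map $\Delta:H^2_\tau\to H^0_\tau$ is an isomorphism. If $M$ is a bounded scalar or matrix function and $\tau\ge R\norm{M}_{L^\infty}$, then
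\begin{equation}\label{eq:carleman}
\norm{f}_\tau\le \frac R\tau\norm{\Delta f-Mf}_\tau,\qquad f\in H^2_\tau .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
Expand $e^{-\tau x_1}f$ in the orthogonal basis $e^{ik\cdot x}$ of $L^2(Q)$, where $k\in\frac\pi R\big(\Z^3+(\frac12,0,0)\big)$. Applying $\Delta$ to $f$ multiplies the coefficients by $\tau^2-|k|^2+2i\tau k_1$. This number has modulus at least $2\tau|k_1|\ge\pi\tau/R$, and it is comparable to $|k|^2$ for large $k$. Hence $\Delta$ is an isomorphism and $\norm f_\tau\le R(\pi\tau)^{-1}\norm{\Delta f}_\tau$. The term $Mf$ is absorbed into the left side.
\end{proof}

Let $\zeta=(\tau,i\sqrt{\tau^2+1},0)$ and $\theta=(1,i,0)$. The fields
\[
E_0=e^{\zeta\cdot x}\big(\sqrt{1+\tau^{-2}},\,i,\,0\big),\qquad H_0=e^{\zeta\cdot x}\big(0,\,0,\,-\tau^{-1}\big)
\]
solve \eqref{eq:maxwell} with $\mu=\gamma=1$. The pair $u_0=(E_0,H_0)$ satisfies $\Delta u_0=-u_0$ and $\norm{u_0-e^{\zeta\cdot x}(\theta,0)}_\tau\le C/\tau$.

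\begin{proposition}\label{prop:cgo}
For all large $\tau$ there is a solution $E,H\in H^1(Q;\C^3)$ of \eqref{eq:maxwell} in $Q$ such that $u=(aE,bH)$ satisfies
\[
\norm{u-e^{\zeta\cdot x}(\theta,0)}_\tau\le C/\tau .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cgo}]
Define
\[
LE=\nabla\times(\mu^{-1}\nabla\times E)-\gamma E-\gamma\nabla\phi_E,\qquad \phi_E=\mu^{-1}\gamma^{-2}\,\nabla\cdot(\gamma E).
\]
Then $L$ is the sum of $-\mu^{-1}\Delta$ and a first order operator with bounded coefficients. By Lemma \ref{lem:carleman} and Rellich's theorem, $L:H^2_\tau\to H^0_\tau$ is Fredholm of index zero. Both $\phi_{E_0}$ and $LE_0$ have compact support in $Q$, so $\phi_{E_0}\in H^1_\tau$ and $LE_0\in H^0_\tau$.

Suppose that $E=tE_0+F$, with $t\in\{0,1\}$ and $F\in H^2_\tau$, satisfies $LE=0$ near $\overline Q$. Then $\phi_E\in H^1_\tau$. The divergence of the equation $LE=0$ is
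\[
\nabla\cdot(\gamma\nabla\phi_E)+\mu\gamma^2\phi_E=0,\qquad\text{that is,}\qquad \Delta(a\phi_E)=(q-\kappa^2)\,a\phi_E .
\]
So $a\phi_E\in H^2_\tau$, and \eqref{eq:carleman} gives $\phi_E=0$ for large $\tau$. Therefore $E$ and $H=-i\mu^{-1}\nabla\times E$ solve \eqref{eq:maxwell} near $\overline Q$. Put $u=(aE,bH)$. The function
\[
r=u-tu_0=\big(aF,\,-ib^{-1}\nabla\times F\big)+t\big((a-1)E_0,\,(b^{-1}-1)H_0\big)
\]
is quasi-periodic. By Lemma \ref{lem:system}, $r\in H^2_\tau$ and $\Delta r-Vr=t(V+I_6)u_0$. A second use of \eqref{eq:carleman} gives
\begin{equation}\label{eq:r}
\norm{u-tu_0}_\tau\le Ct/\tau .
\end{equation}

The case $t=0$ of \eqref{eq:r} shows that $L$ is injective on $H^2_\tau$, and hence surjective onto $H^0_\tau$. We can therefore solve $LF=-LE_0$, and the case $t=1$ finishes the proof.
\end{proof}

\section{An approximate orthogonality relation}\label{sec:orth}

We shall use two classical facts. First, $X_0$ is the closure of $C_0^\infty(\Omega;\C^3)$ in $\Hc$; see \cite[Theorem 3.33]{Mo}. Second, if $u\in H^2_\loc(G;\C^m)$ satisfies $|\Delta u|\le C|u|$ in a connected open set $G\subset\R^3$ and vanishes in some ball, then $u=0$ in $G$; see \cite[Section 8.3]{CK}.

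Introduce the symmetric bilinear form
\[
\B(E,\Phi)=\int_\Omega\big(\mu^{-1}(\nabla\times E)\cdot(\nabla\times\Phi)-\gamma E\cdot\Phi\big)\,dx
\]
on $\Hc$. A field $E\in\Hc$, together with $H=-i\mu^{-1}\nabla\times E$, solves \eqref{eq:maxwell} in $\Omega$ exactly when $\B(E,\Phi)=0$ for all $\Phi\in X_0$. In that case \eqref{eq:green} gives
\begin{equation}\label{eq:B}
\B(E,\Phi)=-i\langle N\times H,\Phi\rangle,\qquad\Phi\in H^1(\Omega;\C^3).
\end{equation}
From now on $K\subset\Omega$ is a compact set satisfying \eqref{eq:K}, and $G$ is the open set $\R^3\setminus\big(K\cup(\partial\Omega\setminus\Gamma)\big)$. Fields in $C_0^\infty(G;\C^3)$ restrict to elements of $X_\Gamma$.

\begin{lemma}\label{lem:ucp}
If $W\in X_0$ and $\B(W,\Phi)=0$ for all $\Phi\in C_0^\infty(G;\C^3)$, then $W=0$ in $\Omega\setminus K$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ucp}]
Extend $W$ by zero. Since $W\in X_0$, the extension has its curl in $L^2(\R^3)$, and the hypothesis says that $(W,-i\mu^{-1}\nabla\times W)$ solves \eqref{eq:maxwell} in $G$. Let $O$ be a component of $\Omega\setminus K$, and let $D\subset G$ be a ball centred at a point of $\overline O\cap\Gamma$. The set $O\cup D$ is connected, and the solution vanishes in its non-empty open subset $D\setminus\overline\Omega$. By Lemma \ref{lem:system} and unique continuation, $W=0$ in $O$.
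\end{proof}

\begin{proposition}\label{prop:orth}
Assume the hypotheses of Theorem \ref{thm:main}. Let $\tau$ be large, and let $\eta\in\C^3$ satisfy $\eta\cdot\eta=0$ and $\re\eta=(\tau,0,0)$. If $(E_1,H_1)\in X_\Gamma\times\Hc$ solves \eqref{eq:maxwell} for the first pair, then $u_1=(a_1E_1,b_1H_1)$ satisfies
\begin{equation}\label{eq:orth}
\Big|\int_K e^{-\eta\cdot x}(V_1-V_2)u_1\,dx\Big|\le\frac C\tau\norm{e^{-\tau x_1}u_1}_{L^2(K)} .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
By hypothesis, there is a solution $(E_2,H_2)$ for the second pair with the same Cauchy data. In particular $E_1-E_2\in X_0$. Let $\Phi\in C_0^\infty(G;\C^3)$. The two pairs agree in $\Omega\cap\supp\Phi$, and $\partial\Omega\cap\supp\Phi\subset\Gamma$. So \eqref{eq:B} gives
\[
\B_1(E_1-E_2,\Phi)=\B_1(E_1,\Phi)-\B_2(E_2,\Phi)=-i\langle N\times(H_1-H_2),\Phi\rangle=0 .
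\]
By Lemma \ref{lem:ucp}, $E_1=E_2$ in $\Omega\setminus K$, and then $H_1=H_2$ there as well.

Thus $w=u_1-u_2$ is supported in $K$. By Lemma \ref{lem:system}, its extension by zero belongs to $H^2(\R^3)$, hence to $H^2_\tau$, and
\[
\Delta w-V_2w=\mathbf 1_K(V_1-V_2)u_1 .
\]
Estimate \eqref{eq:carleman} yields $\norm w_\tau\le C\tau^{-1}\norm{e^{-\tau x_1}u_1}_{L^2(K)}$. The function $e^{-\eta\cdot x}$ is harmonic, so $\int e^{-\eta\cdot x}\Delta w\,dx=0$. The integral in \eqref{eq:orth} therefore equals $-\int_K e^{-\eta\cdot x}V_2w\,dx$, whose modulus is at most $C\norm w_\tau$.
\end{proof}

\section{A density result}\label{sec:density}

Here we use Weber's compactness theorem: on a bounded Lipschitz domain, the divergence-free fields in $X_0$ are compactly embedded in $L^2(\Omega;\C^3)$; see \cite{W,Mo}.

\begin{proposition}\label{prop:density}
Every solution $(E,H)\in\Hc^2$ of \eqref{eq:maxwell} is a limit, in $L^2(K;\C^6)$, of solutions whose electric fields belong to $X_\Gamma$.
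\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Define $A:X_\Gamma\to X_0'$ by $AU=\B(U,\cdot)$. Its kernel consists of the electric fields in $X_\Gamma$ of solutions of \eqref{eq:maxwell}. We first show that $A$ has closed range.

For $\Phi\in X_0$ let $P\Phi=\Phi-\nabla p$, where $\nabla p$ is the $L^2$-orthogonal projection of $\Phi$ onto $\nabla H^1_0(\Omega)\subset X_0$. Then $P$ is a bounded projection of $X_0$ onto divergence-free fields, so it is compact as a map into $L^2$. The involution $2P-I$ of $X_0$ does not change curls. Hence, for $U,\Phi\in X_0$,
\[
\B\big(U,(2P-I)\Phi\big)=\int_\Omega\big(\mu^{-1}(\nabla\times U)\cdot(\nabla\times\Phi)+\gamma U\cdot\Phi\big)\,dx-2\int_\Omega\gamma U\cdot P\Phi\,dx .
\]
Since $\re\mu^{-1}$ and $\re\gamma$ have positive lower bounds, the first integral defines an isomorphism $X_0\to X_0'$ by the Lax--Milgram lemma. The second defines a compact operator. So $A|_{X_0}$ is Fredholm. The range of $A$ then contains a closed subspace of finite codimension, and is itself closed.

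Now let $f,g\in L^2(K;\C^3)$, and suppose that
\[
\ell(U)=\int_K\big(f\cdot U+g\cdot(\nabla\times U)\big)\,dx
\]
vanishes on $\ker A$. Since $H=-i\mu^{-1}\nabla\times E$ for all solutions, the Hahn--Banach theorem reduces the proposition to showing that $\ell(E)=0$. By the closed range theorem, $\ell$ lies in the range of the transpose of $A$. That is, there is $W\in X_0$ with
\[
\ell(U)=\B(U,W)\qquad\text{for all }U\in X_\Gamma .
\]
The left side vanishes for $U\in C_0^\infty(G;\C^3)$, so $W=0$ in $\Omega\setminus K$ by Lemma \ref{lem:ucp}. Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$. Then
\[
\ell(E)=\ell(\chi E)=\B(\chi E,W)=\B(E,W)=0,
\]
where the last equality holds because $E$ is a solution and $W\in X_0$.
\end{proof}

\section{Proof of uniqueness}\label{sec:proof}

We now prove Theorem \ref{thm:main}. For fixed $\tau$ and $\eta$, both sides of \eqref{eq:orth} are continuous functions of $u_1\in L^2(K;\C^6)$. By Proposition \ref{prop:density}, the estimate therefore holds, with the same constant, for every solution in $\Hc^2$ for the first pair.

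Fix $\xi\in\R^3\setminus\{0\}$, and rotate the coordinates so that $\xi=(0,0,|\xi|)$. For large $\tau$, apply \eqref{eq:orth} to the solution of Proposition \ref{prop:cgo} for the first pair, with
\[
\eta=\big(\tau,\ i\sqrt{\tau^2-|\xi|^2},\ i|\xi|\big).
\]
As $\tau\to\infty$ we have $\zeta-\eta\to-i\xi$, so $e^{-\eta\cdot x}u_1\to e^{-i\xi\cdot x}(\theta,0)$ in $L^2(K)$. In particular the right side of \eqref{eq:orth} tends to zero, and we obtain
\begin{equation}\label{eq:limit}
\int_K e^{-i\xi\cdot x}(V_1-V_2)\begin{pmatrix}\theta\\0\end{pmatrix}dx=0 .
\end{equation}

Write $[f]$ for the difference $f_1-f_2$ in $\Omega$, extended by zero. The differences below are all supported in $K$, so integration by parts produces no boundary terms. By \eqref{eq:V}, the two block rows of \eqref{eq:limit} are
\[
\widehat{[q-\kappa^2]}(\xi)\,\theta+\widehat{[\alpha]}(\xi)\,(\xi\cdot\theta)\,\xi=0,\qquad
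\widehat{[\kappa]}(\xi)\;\xi\times\theta=0 .
\]
Here $\xi\cdot\theta=0$ and $\xi\times\theta=-i|\xi|\theta\ne0$. Hence the Fourier transforms of $[\kappa]$ and $[q-\kappa^2]$ vanish at $\xi$. Since $\xi\neq0$ was arbitrary,
\[
\kappa_1=\kappa_2\quad\text{and}\quad q_1=q_2\qquad\text{in }\Omega .
\]

Finally, $\Delta a_j=q_ja_j$ by the definition of $q_j$. So the function $[a]\in H^2(\R^3)$, which is supported in $K$, solves $\Delta[a]=q_1[a]$. By \eqref{eq:carleman} it is zero. Therefore $\gamma_1=a_1^2=a_2^2=\gamma_2$, and $\mu_1=\kappa_1^2/\gamma_1=\kappa_2^2/\gamma_2=\mu_2$ in $\Omega$. \qed

\end{document}
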